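\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{obs}[definition]{Observation}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\Prob}[2]{\mathbf{P}_{#1}\left(#2\right)}
\newcommand{\Expec}[2]{\mathbf{E}_{#1}\left[#2\right]}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\p}{{\mathbf p}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\pmt}[3]{t_{#1}^{#2}(#3)}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{A Short Proof of Metastability of Logit Dynamics\\
for Coordination Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
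\maketitle

\begin{abstract}
In the logit dynamics, players revise their strategies one at a time and
make mistakes at a rate governed by a parameter $\beta$. Auletta, Ferraioli,
Pasquale and Persiano proved that, for a coordination game on a ring of $n$
players and $\beta=\omega(\log n)$, the dynamics get from any profile, in
polynomial time, close to a distribution that is metastable for
super-polynomial time. Their proof estimates hitting times, by different
methods for games with and without a risk-dominant strategy.

In this paper we derive the theorem in half a page, from a bound on the
expected one-step change of the squared number of players adopting a given
strategy. The same computation covers both kinds of games and gives
pseudo-mixing time at most $4n^3/\eps$. The method also recovers the
description of the metastable distributions and the companion result for
the Curie-Weiss game.
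\end{abstract}

\section{Introduction}
A population of agents who like to agree with their neighbors can settle on
a convention quickly and then keep it for a very long time. The logit
dynamics of Blume~\cite{Blume} model such a population as an ergodic Markov
chain. When mistakes are rare this chain mixes slowly, so its stationary
distribution may say little about what an observer sees. For this reason
Auletta, Ferraioli, Pasquale and Persiano~\cite{AFPP} introduced
\emph{metastable distributions}, which the chain almost preserves for many
steps, and the \emph{pseudo-mixing time}, which measures how soon such a
distribution is approached.

Their principal result \cite[Theorem~5.6]{AFPP} concerns coordination games
on the ring. It states that, for $\beta=\omega(\log n)$ and large $n$, every
starting profile has a distribution that is $(\eps,T)$-metastable with $T$
super-polynomial in $n$, and whose pseudo-mixing time is polynomial in $n$
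and $1/\eps$. The proof rests on four hitting-time lemmas, which in turn use
about a dozen auxiliary statements. If one strategy is risk dominant, it
follows the order in which players are selected. Otherwise, it solves
recurrences for the lifetimes of blocks of agreeing players.

\paragraph{Our contribution.}
We give one short argument for both cases. Let $N$ count the players who use
strategy $+1$, labeled so that $-1$ is not risk dominant. Up to a tiny
error, a selected player is at least as likely to choose $+1$ as she would
be by copying a random neighbor. Hence $N$ has almost no downward drift.
Since $N$ keeps moving while the players disagree, $N^2$ then has an upward
drift. But $N^2\leq n^2$, so the players cannot disagree for long.

The complete proof consists of the two-line Lemma~\ref{lem:drift} and the
proof of Theorem~\ref{thm:ring}. It uses no hitting times and no auxiliary
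chain. It gives the same metastability time as~\cite{AFPP}, lowers the
pseudo-mixing time for games without a risk-dominant strategy from $n^5$ to
$4n^3/\eps$, and is uniform in the amount of risk dominance.

The rest of the paper checks that the shortcut loses nothing.
Section~\ref{sec:more} recovers the further information contained in the
original proof, and removes all dependence between $n$ and $\eps$.
Section~\ref{sec:cw} obtains the Curie-Weiss theorem of~\cite{AFPP} from the
same lemma. We do not revisit their example of a pure coordination game.

\subsection{Related Work}
\paragraph{Logit dynamics.}
The definitions and the choice of mixtures of the two unanimous profiles as
metastable distributions are due to~\cite{AFPP}. Ferraioli and
Ventre~\cite{FV} gave a general sufficient condition for metastability, in
terms of bottleneck ratios, hitting times and mixing times of restricted
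chains, and discussed the ring as an example. Their general convergence
theorem is spectral and requires an upper bound on $\beta$. Without a
risk-dominant strategy, the dynamics on the ring are the Glauber dynamics
for the Ising model on a cycle, which are known to be a noisy voter model
(see Cox, Peres and Steif~\cite{CPS}). Our comparison with copying a
neighbor is a one-sided form of this fact.

\paragraph{Drift arguments.}
Our tools are classical. Lemma~\ref{lem:drift} is a finite form of the
Foster-Lyapunov comparison theorem~\cite[Chapter~14]{MT}. Squaring a process
in order to turn its variance into drift is the textbook treatment of the
gambler's ruin. It was used by Luby, Randall and Sinclair~\cite{LRS} for
coupling times and by D\'iaz et al.~\cite{DGMRSS} for the neutral Moran
process. Closest to our setting, Fat\`es, Morvan, Schabanel and
Thierry~\cite{FMST} used potential functions and martingales to bound the
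convergence times of noiseless asynchronous cellular automata on a ring.
Their class includes the best response rule of the risk-dominant game.

These three works bound the time to absorption. To use such bounds here, one
would couple the logit dynamics with their limit as $\beta\to\infty$, and
this limit is a different process for the two kinds of games. Our
observation is that a single drift inequality holds for the noisy chain
itself, and that it already bounds the pseudo-mixing time.

\subsection{Notations}
Profiles are written in bold, and $\p$ and $\m$ are the profiles whose
entries are all $+1$ and all $-1$. The point masses at them are $\pi_+$ and
$\pi_-$, and $\mu_\alpha=\alpha\pi_++(1-\alpha)\pi_-$. We write $\one_A$ for
the indicator of $A$, and $\log$ for the natural logarithm. The total
variation distance is $\tv{\nu-\mu}=\sum_y\max\{\nu(y)-\mu(y),0\}$. It is at
most $\Prob{}{X\neq Y}$ whenever $X$ and $Y$ have laws $\nu$ and $\mu$.

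\section{Logit dynamics}
We consider games with $n\geq 3$ players, strategies $\pm1$ and utility
functions $u_i$. In one step of the \emph{logit dynamics} with parameter
$\beta\geq0$ from profile $\x$, a uniformly random player $i$ adopts
strategy $z$ with probability proportional to $e^{\beta u_i(\x_{-i},z)}$.
Here $(\x_{-i},z)$ is $\x$ with entry $i$ set to $z$. We denote the
resulting Markov chain by $(X_t)$, its transition matrix by $P$, and its
stationary distribution by $\pi$.

\paragraph{Coordination games on a ring.}
The players sit on a cycle, and each collects a payoff from both neighbors.
Strategy $+1$ earns $a$ against $+1$ and $c$ against $-1$. Strategy $-1$
earns $d$ against $+1$ and $b$ against $-1$. As in~\cite{AFPP}, the numbers
$\Delta=a-d$ and $\delta=b-c$ satisfy $\Delta\geq\delta>0$, and $+1$ is
called \emph{risk dominant} if $\Delta>\delta$.

A selected player with $k\in\{0,1,2\}$ neighbors playing $+1$ therefore
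chooses $+1$ with probability
\[
 q_k=\frac{1}{1+e^{-\beta(k\Delta-(2-k)\delta)}}.
\]
Set $\eta=e^{-2\beta\delta}$. The main proof uses only the inequalities
\begin{equation}\label{eq:q}
 q_0\leq\eta,\qquad q_1,q_2\geq\tfrac12,\qquad 1-q_2\leq\eta .
\end{equation}

\section{Metastability}
In this section $(X_t)$ is any Markov chain on a finite set $\Omega$, with
transition matrix $P$.

\begin{definition}[\cite{AFPP}]
A distribution $\mu$ is \emph{$(\eps,T)$-metastable} if
$\tv{\mu P^t-\mu}\leq\eps$ for all integers $t\in[0,T]$. Its
\emph{pseudo-mixing time} $\pmt{\mu}{\{x\}}{\eps}$ from a state $x$ is the
least integer $t\geq0$ with $\tv{P^t(x,\cdot)-\mu}\leq\eps$.
\end{definition}

To bound a pseudo-mixing time we need just one good time step, and averaging
provides it.

\begin{lemma}[\emph{Drift}]\label{lem:drift}
Let $V\colon\Omega\to[0,M]$, $A\subseteq\Omega$, $\gamma>0$ and $r\geq0$
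satisfy
\[
 \Expec{y}{V(X_1)}-V(y)\geq\gamma\one_A(y)-r\qquad\text{for all }y\in\Omega.
\]
Then for every state $x$ and integer $t\geq1$ there is a time $s<t$ with
$P^s(x,A)\leq(M/t+r)/\gamma$.
\end{lemma}
\begin{proof}
Adding up the expected increments of $V$ gives
$M\geq\Expec{x}{V(X_t)}-V(x)\geq\sum_{s=0}^{t-1}\bigl(\gamma P^s(x,A)-r\bigr)$.
Hence some term of the sum is at most $M/t$.
\end{proof}

\section{Metastability of Graphical Coordination games}
\subsection{The ring}

\begin{theorem}\label{thm:ring}
Consider the logit dynamics for a coordination game on a ring of $n$
players, and let $\eps\geq8n^2e^{-2\beta\delta}$. For every profile $\x$
there is $\alpha\in[0,1]$ such that $\mu_\alpha$ is
$(\eps,\eps e^{2\beta\delta})$-metastable and
\[
 \pmt{\mu_\alpha}{\{\x\}}{\eps}\leq\frac{4n^3}{\eps}.
\]
\end{theorem}

If $\beta=\omega(\log n)$, then every fixed $\eps>0$ satisfies the
hypothesis for large $n$, and $\eps e^{2\beta\delta}$ is super-polynomial.
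Thus Theorem~\ref{thm:ring} gives Theorem~5.6 of~\cite{AFPP}.

\begin{proof}
By~\eqref{eq:q}, a step from $\p$ or $\m$ changes the profile with
probability at most $\eta$. Hence $\tv{\mu_\alpha P^t-\mu_\alpha}\leq t\eta$,
and every $\mu_\alpha$ is $(\eps,\eps/\eta)$-metastable.

Let $B=\{\pm1\}^n\setminus\{\p,\m\}$, and let $N(\y)$ be the number of
players playing $+1$ in $\y$. Consider one step from $\y$, and let
$D=N(X_1)-N(\y)$. If $k_i$ is the number of neighbors of $i$ playing $+1$,
then $\sum_ik_i=2N(\y)$. Since~\eqref{eq:q} gives $q_k\geq k/2-\eta$ for
$k=0,1,2$, we have
\begin{equation}\label{eq:mean}
 \Expec{\y}{D}=\frac1n\sum_{i}q_{k_i}-\frac{N(\y)}{n}
 =\frac1n\sum_{i}\Bigl(q_{k_i}-\frac{k_i}{2}\Bigr)\geq-\eta .
\end{equation}
If $\y\in B$, some player playing $-1$ has a neighbor playing $+1$. She is
selected and switches with probability at least $1/(2n)$. Therefore, for
every $\y$,
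\[
 \Expec{\y}{N(X_1)^2}-N(\y)^2=\Expec{\y}{D^2}+2N(\y)\,\Expec{\y}{D}
 \geq\frac{\one_B(\y)}{2n}-2n\eta .
\]
Lemma~\ref{lem:drift}, with $V=N^2$ and $t=\lceil4n^3/\eps\rceil$, gives a
time $s<4n^3/\eps$ such that
\[
 P^s(\x,B)\leq\frac{2n^3}{t}+4n^2\eta\leq\eps .
\]
Take $\alpha=\Expec{\x}{N(X_s)}/n$. Then $P^s(\x,\p)\leq\alpha$ and
$P^s(\x,\m)\leq1-\alpha$, so
$\tv{P^s(\x,\cdot)-\mu_\alpha}=P^s(\x,B)\leq\eps$.
\end{proof}

\subsection{Refinements}\label{sec:more}
The analysis in~\cite{AFPP} also tells which mixture is reached. Without a
risk-dominant strategy, the weight of $\p$ is the initial fraction of
players playing $+1$, up to $o(1)$. This can be read off the proof above.

\begin{obs}
If $\Delta=\delta$, then the weight in Theorem~\ref{thm:ring} can be chosen
with $|\alpha-N(\x)/n|\leq4n^2\eta/\eps$.
\end{obs}
\begin{proof}
Now $q_1=1/2$, so $|q_k-k/2|\leq\eta$ for all $k$. The identity
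in~\eqref{eq:mean} gives $|\Expec{\y}{D}|\leq\eta$, and thus
$|\alpha-N(\x)/n|\leq s\eta/n$.
\end{proof}

With a risk-dominant strategy, convergence is faster and $\p$ is favored.
Define $g(\m)=1$, $g(\x)=0$ if two adjacent players play $+1$ in $\x$, and
$g(\x)=\frac23\,2^{-N(\x)}$ otherwise. The next lemma is proved in
Appendix~\ref{app:dom}.

\begin{lemma}\label{lem:dom}
Let $\Delta>\delta$ and $\theta=e^{-\beta\min\{2\delta,\Delta-\delta\}}$.
For every $\x$ and every integer $t\geq1$,
\[
 P^t(\x,B)\leq\frac{2n^2}{t}+(4n+t)\theta
 \qquad\text{and}\qquad
 P^t(\x,\m)\leq g(\x)+t\theta .
\]
\end{lemma}

Fix $\Delta>\delta$ and $\eps\in(0,1)$, let $\beta=\omega(\log n)$, and take
$t=\lfloor8n^2/\eps\rfloor$. The first bound is $\eps/4+o(1)$, so for large
$n$ some $\mu_\alpha$ has pseudo-mixing time at most $8n^2/\eps$. Moreover,
$g(\x)\leq1/(2^{N(\x)}+1)$ for $\x\neq\m$. So $\pi_+$ itself is reached in
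this time if $N(\x)\geq\log_2(4/\eps-1)$ or if two adjacent players play
$+1$. These are the bounds obtained in~\cite{AFPP}.

Finally, the proof in~\cite{AFPP} takes $n$ large in terms of $\eps$. It uses
$8n^2/\eps\leq\eps e^{2\beta\delta}/2$, which for $\eps\leq1$ implies the
hypothesis of Theorem~\ref{thm:ring}. One may also ask that neither the
threshold for $n$ nor the metastability time depend on $\eps$. This stronger
form is proved in Appendix~\ref{app:eps}.

\begin{cor}\label{cor:eps}
Suppose that $e^{\beta\delta}\geq8n^2$. For every $\eps\in(0,1)$ and every
$\x$ there is an $(\eps,e^{\beta\delta})$-metastable distribution $\mu$ with
$\pmt{\mu}{\{\x\}}{\eps}\leq
\max\bigl\{4n^3/\eps,\ \lceil2n\eps^{-2}\log(n/\eps)\rceil\bigr\}$.
\end{cor}

\subsection{The Curie-Weiss game}\label{sec:cw}
In this game $u_i(\x)=x_i\sum_{j\neq i}x_j$. Let $S(\x)=\sum_ix_i$ be the
\emph{magnetization}. The new strategy of a selected player $i$ has mean
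$\tanh(\beta(S(\x)-x_i))$, and by detailed balance $\pi(\x)$ is proportional
to $e^{\beta S(\x)^2/2}$. A step leaves $\p$ or $\m$ with probability at
most $e^{-2\beta(n-1)}$, so $\pi_+$ and $\pi_-$ are
$(\eps,\eps e^{2\beta(n-1)})$-metastable. Applying Lemma~\ref{lem:drift} to
$|S|$ gives the following form of \cite[Theorem~5.5]{AFPP}, with $n^3$ in
place of $n^4$. The proof is in Appendix~\ref{app:cw}.

\begin{theorem}\label{thm:cw}
Let $n$ be sufficiently large, $\beta\geq8\log n/n$ and $\eps\geq2/n$.
If $S(\x)=k\geq2$ and $\beta k^2\geq16\log n$, then
$\pmt{\pi_+}{\{\x\}}{\eps}\leq n^3$. The symmetric statement holds for
$k\leq-2$ and $\pi_-$.
\end{theorem}

The condition $|k|\geq2$ is not written in \cite[Theorem~5.5]{AFPP}, whose
proof uses a lemma that assumes $k\geq4$. It cannot be omitted. If $k=1$,
every player playing $+1$ is indifferent, so after one step the
magnetization is $1$ or $-1$ with probability at least $1/4$ each. By
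symmetry, the probabilities of being at $\p$ a given number of steps later,
from these two magnetizations, sum to at most $1$. Hence
$P^t(\x,\p)\leq3/4$ for all $t$ and all $\beta$.

\section{Conclusions and open problems}
The proof of Theorem~\ref{thm:ring} uses the ring only through its
connectivity, its regularity and~\eqref{eq:q}. On a connected
$\ell$-regular graph with $\ell\geq2$ and $\Delta\geq(\ell-1)\delta$, put
$\eta=e^{-\ell\beta\delta}$. Then $q_0\leq\eta$, $q_k\geq1/2$ for $k\geq1$,
and $q_k\geq1-\eta$ for $k\geq2$. Thus $q_k\geq k/\ell-\eta$, and the same
proof applies with $e^{\ell\beta\delta}$ in place of $e^{2\beta\delta}$. For
smaller $\Delta$ there may be strict equilibria other than $\p$ and $\m$. It
would be interesting to know for which graphs an equally simple function
then locates the metastable distributions.

\begin{thebibliography}{99}
\bibitem{AFPP} V.~Auletta, D.~Ferraioli, F.~Pasquale and G.~Persiano.
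Metastability of logit dynamics for coordination games. arXiv:1107.4537.
Preliminary version in \emph{Proc.\ SODA}, 2012. Theorem numbers refer to the
revised arXiv version.

\bibitem{Blume} L.~E. Blume. The statistical mechanics of strategic
interaction. \emph{Games and Economic Behavior} 5, 1993.

\bibitem{CPS} J.~T. Cox, Y.~Peres and J.~E. Steif. Cutoff for the noisy voter
model. arXiv:1408.5122.

\bibitem{DGMRSS} J.~D\'iaz, L.~A. Goldberg, G.~B. Mertzios, D.~Richerby,
M.~Serna and P.~G. Spirakis. Approximating fixation probabilities in the
generalized Moran process. arXiv:1111.3321.

\bibitem{FMST} N.~Fat\`es, M.~Morvan, N.~Schabanel and \'E.~Thierry. Fully
asynchronous behavior of double-quiescent elementary cellular automata. In
\emph{Proc.\ MFCS}, LNCS 3618, 316--327, 2005.

\bibitem{FV} D.~Ferraioli and C.~Ventre. Metastability of asymptotically
well-behaved potential games. arXiv:1211.2696.

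\bibitem{Harris} T.~E. Harris. Additive set-valued Markov processes and
graphical methods. \emph{Annals of Probability} 6, 1978.

\bibitem{LRS} M.~Luby, D.~Randall and A.~Sinclair. Markov chain algorithms for
planar lattice structures. \emph{SIAM Journal on Computing} 31, 2001.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic
Stability}. Springer, 1993.

\bibitem{PW} J.~G. Propp and D.~B. Wilson. Exact sampling with coupled Markov
chains and applications to statistical mechanics. \emph{Random Structures \&
Algorithms} 9, 1996.
\end{thebibliography}

\appendix
\section{Proofs from Sections~\ref{sec:more} and~\ref{sec:cw}}
Nothing in this appendix is used in the proof of Theorem~\ref{thm:ring}.

\subsection{Games with a risk-dominant strategy}\label{app:dom}
\begin{proof}[Proof (of Lemma~\ref{lem:dom})]
The best response is $+1$ exactly when some neighbor plays $+1$. A selected
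player makes the other choice, a \emph{mistake}, with probability at most
$\theta$.

Let $V\in[0,n]$ count the edges whose endpoints both play $+1$. It decreases
only through a mistake, and then by at most $2$. From a profile in $B$ it
increases with probability at least $1/(2n)$. Lemma~\ref{lem:drift}, with
$\gamma=1/(2n)$ and $r=2\theta$, gives $s<t$ with
$P^s(\x,B)\leq2n^2/t+4n\theta$. A chain that is in $\{\p,\m\}$ at time $s$
leaves this set by time $t$ with probability at most $t\theta$. This proves
the first bound.

For the second, we claim that a best response by a uniformly random player
does not increase $g$ in expectation. This is clear at $\m$, and also when
two adjacent players play $+1$, since both keep their strategy. Otherwise
there are $j\geq1$ players playing $+1$, no two of them adjacent. If
$j\geq2$, selecting one of them doubles $g$, and selecting one of their $j$
right neighbors makes $g$ zero. If $j=1$, selecting that player triples $g$,
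and selecting either of her two neighbors makes $g$ zero. No other selection
increases $g$, so the claim holds. As $0\leq g\leq1$, mistakes add at most
$\theta$ per step to the expectation. Hence
$P^t(\x,\m)\leq\Expec{\x}{g(X_t)}\leq g(\x)+t\theta$.
\end{proof}

\subsection{Arbitrarily small errors}\label{app:eps}
For very small $\eps$ the stationary distribution itself will do. To show
this we write the dynamics as an additive process in the manner of
Harris~\cite{Harris}, and compose the updates backwards as in~\cite{PW}.

\begin{lemma}\label{lem:mix}
On the ring, $\tv{P^t(\x,\cdot)-\pi}\leq n(1-q_0/n)^t$ for all $\x$ and $t$.
\end{lemma}
\begin{proof}
We have $2q_k-1=\tanh(u+(k-1)v)$, where $u=\beta(\Delta-\delta)/2\geq0$ and
$v=\beta(\Delta+\delta)/2$. Since
\[
 \tanh(u-v)+\tanh(u+v)=\frac{2\sinh2u}{\cosh2u+\cosh2v}\leq2\tanh u,
\]
it follows that $q_0+q_2\leq2q_1$. So a step is the application of a random
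map that picks $i$ uniformly and replaces $y_i$ as follows:
\[
\begin{array}{c|ccccc}
\text{new value}&+1&-1&y_{i-1}&y_{i+1}&\max\{y_{i-1},y_{i+1}\}\\ \hline
\text{probability}&q_0&1-q_2&q_2-q_1&q_2-q_1&2q_1-q_0-q_2
\end{array}
\]
Let $F_1,F_2,\dots$ be independent maps of this kind, and let
$G_t=F_1\circ\dots\circ F_t$. Then $G_t(\x)$ has law $P^t(\x,\cdot)$. By
induction, each coordinate of $G_t(\y)$, as a function of $\y$, is either
constant or equal to $\max_{j\in J}y_j$ for a nonempty set $J$. In passing
to $G_{t+1}=G_t\circ F_{t+1}$, a constant stays constant, and a maximum
becomes the constant $+1$ with probability at least $q_0/n$. Thus $G_t$ is a
constant map except with probability at most $n(1-q_0/n)^t$. Applying $G_t$
to $\x$ and to an independent sample from $\pi$ proves the lemma.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:eps})]
If $\eps\geq e^{-\beta\delta}$, then Theorem~\ref{thm:ring} applies and
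$\eps e^{2\beta\delta}\geq e^{\beta\delta}$. Otherwise
$1/q_0=1+e^{2\beta\delta}\leq2\eps^{-2}$. We then take $\mu=\pi$, which is
$(0,T)$-metastable for all $T$, and use Lemma~\ref{lem:mix}.
\end{proof}

\subsection{The Curie-Weiss game}\label{app:cw}
\begin{proof}[Proof (of Theorem~\ref{thm:cw})]
The magnetization has the parity of $n$ and changes by $0$ or $\pm2$ in a
step. If $S(\y)=h\geq2$, then $h-1\geq h/2$, and so
\[
 \Expec{\y}{S(X_1)}-h\geq\tanh(\beta(h-1))-\frac hn
 \geq f(h):=\tanh\Bigl(\frac{4h\log n}{n}\Bigr)-\frac hn .
\]
The function $f$ is concave on $[0,n]$. For large $n$ we have $f(2)\geq1/n$
and, using $\tanh z\geq1-2e^{-2z}$, also $f(n-2)\geq1/n$ and
$f(n)\geq-2n^{-8}$. The case $h\leq-2$ is symmetric, and $|S|$ cannot
decrease when $|S|\leq1$. So Lemma~\ref{lem:drift} applies to $V=|S|$ and
$A=\{2\leq|S|\leq n-2\}$, with $\gamma=1/n$ and $r=2n^{-8}$. It gives
$s<n^3$ with $P^s(\x,A)\leq1/n+2n^{-7}$.

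If $X_s\notin A\cup\{\p\}$, then $S(X_s)\leq1$, so by time $s$ the
magnetization has visited $h_0=n\bmod2$. For any $t$, the probability that
$S(X_t)=h_0$ is the same from all profiles of magnetization $k$.
Stationarity of $\pi$ therefore gives, with $j=(n+k)/2$,
\[
 \Prob{\x}{S(X_t)=h_0}\leq\frac{\pi(S=h_0)}{\pi(S=k)}
 \leq2^n\binom nj^{-1}e^{-\beta(k^2-h_0^2)/2}.
\]
Since $j$ is a mode of the binomial law with parameters $n$ and $j/n$,
\[
 \frac1{n+1}\leq\binom nj2^{-n}\Bigl(1+\frac kn\Bigr)^{j}
 \Bigl(1-\frac kn\Bigr)^{n-j}\leq\binom nj2^{-n}e^{k^2/n}.
\]
Also $k^2-h_0^2\geq8k^2/9$, because $h_0=1$ forces $k\geq3$. Using
$1/n\leq\beta/(8\log n)$ and $\beta k^2\geq16\log n$, we get
\[
 \Prob{\x}{S(X_t)=h_0}\leq
 (n+1)\exp\Bigl(-\beta k^2\Bigl(\frac49-\frac1{8\log n}\Bigr)\Bigr)
 \leq e^2(n+1)n^{-7}.
\]
A union bound over $t\leq s$ now yields
$\tv{P^s(\x,\cdot)-\pi_+}=\Prob{\x}{X_s\neq\p}\leq1/n+O(n^{-3})\leq2/n$.
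\end{proof}

\end{document}
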